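\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\vS}{\boldsymbol\sigma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Vacuum energy on quantum graphs:\\ summing periodic orbits in order of length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vacuum energy of a quantum graph is a conditionally convergent sum over periodic orbits. Berkolaiko, Harrison and Wilson proved convergence when the orbits are grouped by the number of bonds they traverse. We prove convergence when the sum is cut off at metric length $R$, for arbitrary bond lengths and arbitrary self-adjoint vertex conditions. For a $k$-independent scattering matrix the error is $-\nu/(2\pi R)+O(R^{-2}\log R)$, where $\nu$ is the multiplicity of the eigenvalue $1$ of that matrix. The remainder has exact order $R^{-2}$ in mean square, which corrects a predicted rate $R^{-3/2}$. Finally, we show that the pointwise bound $O(R^{-2})$ is false. Unless the secular polynomial is a product of binomials, for almost all bond lengths the remainder exceeds a multiple of $R^{-2}\log\log R$ for arbitrarily large $R$. With Kirchhoff conditions the only exceptional graphs are the interval, the circle and the figure eight.
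\end{abstract}

\section{Introduction}

The Casimir force \cite{Cas} comes from the dependence of the zero-point energy of a field on the geometry that confines it. For a field on a metric graph of total length $\cL$, with frequencies $k_n>0$, the finite part of this energy is
\begin{equation}\label{eq:def}
E_c=\lim_{t\to0+}\Big[\frac12\sum_n k_ne^{-tk_n}-\frac{\cL}{2\pi t^2}\Big].
\end{equation}
Berkolaiko, Harrison and Wilson \cite[Theorem 1]{BHW} proved that, for a $k$-independent unitary scattering matrix,
\begin{equation}\label{eq:BHW}
E_c=-\frac1{2\pi}\re\sum_{n=1}^\infty\ \sum_{p:\,n_p=n}\frac{A_p}{\ell_pn_p},
\end{equation}
and that $E_c$ is a smooth function of the bond lengths. Here $p$ is a periodic path with $n_p$ bonds, metric length $\ell_p$ and amplitude $A_p$. Their proof bounds the inner sum by $O(n^{-2})$, so it relies on grouping the paths by period.

The period is not a geometric quantity: it changes when a vertex of degree two is inserted in a bond. The geometric approximation to $E_c$ is
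\begin{equation}\label{eq:ER}
E_c(R)=-\frac1{2\pi}\re\sum_{p:\,\ell_p\le R}\frac{A_p}{\ell_pn_p}.
\end{equation}
Fulling, Kaplan and Wilson \cite{FKW} studied it numerically. They found an error of order $R^{-1}$ for a star with Neumann ends, and from a random-sign argument they predicted $R^{-3/2}$ for more general graphs. The difference between the two orderings is pointed out in \cite[Remark 1]{BHW}. It matters because the series converges only conditionally.

Later work gave integral formulae for the vacuum energy and Casimir force with general vertex conditions \cite{HK,HK2}, finite pseudo-orbit expansions \cite{BHJ}, and trace formulae for smooth test functions \cite{BE,KuSa}. To our knowledge the convergence of \eqref{eq:ER} has not been proved. One obstacle is that distinct orbit lengths can be extremely close, so that the gap conditions of Bohr and Landau for general Dirichlet series (see \cite{Sch}) may fail. Another is that absolute values lose too much. The Fourier transform of the spectral measure need not be translation bounded, even for a graph with two bonds \cite{KuSa}.

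In this paper we prove that $E_c(R)\to E_c$ for all bond lengths, and we determine the error up to a logarithmic factor. Section~\ref{sec:graphs} fixes notation and Section~\ref{sec:ex} treats examples. In Section~\ref{sec:trace} we prove convergence of the series and of all its derivatives (Theorem~\ref{th:conv}). We then show (Theorem~\ref{th:rate}) that
\begin{equation}\label{eq:D}
E_c-E_c(R)=-\frac{\nu}{2\pi R}+\frac{D(R)}{2\pi R^2},
\end{equation}
where $D(R)=O(\log R)$ and $D$ has a finite, positive mean square. This suggests that $D$ might be bounded. In Section~\ref{sec:lower} we show that, apart from an explicit class of scattering matrices, $D(R)$ is not even $o(\log\log R)$ for almost all bond lengths (Theorem~\ref{th:lower}). In Section~\ref{sec:robin} we prove convergence without assuming that the scattering matrix is independent of $k$ (Theorem~\ref{th:robin}).

\section{Quantum graphs and their periodic paths}\label{sec:graphs}

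Consider a graph with $B$ bonds of lengths $L=(L_1,\dots,L_B)$ and total length $\cL=\sum_bL_b$. Until Section~\ref{sec:robin}, its bond scattering matrix $\bS$ is a fixed $2B\times2B$ unitary matrix, indexed by directed bonds. For $z\in\mathbb C^B$ let $\bZ=\operatorname{diag}(z_1,\dots,z_B,z_1,\dots,z_B)$, and form $\bL$ from $L$ in the same way. The \emph{secular polynomial} is $P(z)=\det(\bI-\bS\bZ)$. By unitarity,
\begin{equation}\label{eq:LY}
P(z)\ne0\quad\text{if all }|z_b|<1\text{ or all }|z_b|>1.
\end{equation}
Write $e^{ikL}=(e^{ikL_1},\dots,e^{ikL_B})$, and let $\cZ$ be the multiset of zeros of $k\mapsto P(e^{ikL})$. They are real by \eqref{eq:LY}, and the positive ones are the frequencies $k_n$.

Let $\nu=\dim\ker(\bI-\bS)$. Let $\vartheta$ be the smallest modulus of a nonzero eigenphase of $\bS$ in $(-\pi,\pi]$, with $\vartheta=\pi$ if $\bS=\bI$. The eigenphases of $\bS e^{ik\bL}$ increase with $k$ at speed at most $L_{\max}$, and their sum increases at speed $2\cL$. Hence $0$ has multiplicity $\nu$ in $\cZ$, and
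\begin{equation}\label{eq:count}
\#\big(\cZ\cap[x,x+1]\big)\le\cL/\pi+2B,\qquad |k|\ge\vartheta/L_{\max}\quad\text{for }0\ne k\in\cZ.
\end{equation}

A periodic path $p$ of period $n_p$ is a closed sequence of $n_p$ directed bonds with a marked first bond. Its amplitude $A_p$ is the product of the entries of $\bS$ along it. Let $m(p)\in\mathbb N_0^B$ count its traversals of each bond, so that $n_p=|m(p)|=\sum_bm_b(p)$ and $\ell_p=m(p)\cdot L$. For any $2B\times2B$ matrix $\bT$ define $c_m(\bT)$, $m\ne0$, by
\[
\frac1n\tr(\bT\bZ)^n=\sum_{|m|=n}c_m(\bT)z^m .
\]
Sums over $m$ always omit $m=0$. We have $c_m(\bS)=\sum_{m(p)=m}A_p/n_p$ and $c_m(\bT\bZ)=c_m(\bT)z^m$. If $\|\bT\|\le1$, Cauchy's inequality gives
\begin{equation}\label{eq:cm}
|c_m(\bT)|\le\frac{2B}{|m|},\qquad \log\det(\bI-\bT\bZ)=-\sum_mc_m(\bT)z^m\quad(|z_b|<1).
\end{equation}

We use the trace formula \cite{KS99} in the following form \cite[Section 2]{KuSa}. For unitary $\bS$, positive lengths and $\phi\in C_c^\infty(\mathbb R)$,
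\begin{equation}\label{eq:trace}
\sum_{k\in\cZ}\hat\phi(k)=2\cL\,\phi(0)+\sum_m(m\cdot L)\Big[c_m(\bS)\,\phi(m\cdot L)+\overline{c_m(\bS)}\,\phi(-m\cdot L)\Big],
\end{equation}
where $\hat\phi(k)=\int\phi(r)e^{-ikr}\,dr$.

\section{Examples}\label{sec:ex}

\subsection{Interval and star graphs}

For an interval with Neumann ends, $P=1-z^2$, $\nu=1$ and $E_c(R)=-(4\pi L)^{-1}\sum_{j\le R/2L}j^{-2}$. Euler's summation formula gives \eqref{eq:D} with $D(R)=L-2L\{R/2L\}+O(R^{-1})$, where the braces denote the fractional part.

Next take a star with Kirchhoff conditions at the centre, so that $\sigma_{bb'}=2/B-\delta_{bb'}$. A fixed vector of $\bS$ is determined by its amplitudes $v_b$ leaving the centre. These satisfy $\pm v_b=2\langle v\rangle-v_b$, where $\langle v\rangle$ is their mean and the sign is $+$ for a Neumann end and $-$ for a Dirichlet end. Thus $\nu=1$ if all ends are Neumann, and $\nu=0$ if exactly one is Dirichlet. These are the two cases computed in \cite{FKW}.

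\subsection{Split secular polynomials}\label{sec:split}

We call $P$ \emph{split} if it is a product of binomials $1-cz^m$ with $|c|=1$. In that case, and also for any $P$ if the lengths are commensurate, we can write $P(e^{ikL})=\prod_j(1-c_je^{ik\ell_j})$ with $|c_j|=1$. Exactly $\nu$ of the $c_j$ equal $1$. Taking logarithms gives
\begin{equation}\label{eq:split}
\sum_{\ell_p\le r}\frac{A_p\ell_p}{n_p}=\sum_j\ell_j\sum_{1\le n\le r/\ell_j}c_j^n=\nu r+O(1).
\end{equation}

\subsection{Graphs with Kirchhoff conditions}\label{sec:kir}

Consider a connected graph with Kirchhoff conditions in which vertices of degree two have been suppressed (a circle is a single loop). Then $P$ is split only for the interval, the circle and the figure eight. This is part of a classification due to Kurasov and Sarnak (see \cite{Ku}), and it has a short direct proof.

If $P$ is split and all variables except $z_b$ are set to zero, the resulting polynomial has no roots off the unit circle. For a bond joining distinct vertices of degrees $d,d'$, this polynomial is $1-(2/d-1)(2/d'-1)z_b^2$, which forces $d=d'=1$. If all bonds are loops at a vertex of degree $d$, it is $(1-z_b)(1-(4/d-1)z_b)$, which forces $d=2$ or $4$. The three remaining graphs have $P=1-z^2$, $(1-z)^2$ and $(1-z_1)(1-z_2)(1-z_1z_2)$.

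\section{Convergence via the trace formula}\label{sec:trace}

\subsection{Sharp cutoffs}

The formula \eqref{eq:trace} needs a smooth test function. Smoothing the cutoff on a scale $\eps$ will cost a factor $\log(1/\eps)$, and it leaves the orbit sum unchanged if no orbit length is within $\eps$ of the cutoff. We create such a gap, with $\eps$ only polynomially small, by perturbing the lengths without changing which orbits are counted. The tool is the classical bound for the weights of a threshold function \cite{MTT}, whose proof we recall.

\begin{lemma}\label{lem:sep}
Let $\lambda\in(0,\infty)^B$, $r>0$ and $M=\lfloor r/\lambda_{\min}\rfloor+1$. There are numbers $w_0$ and $w=(w_1,\dots,w_B)$, all in $[0,(M+2)^{B+1}]$, such that for every $m\in\mathbb N_0^B$
\[
m\cdot w\le w_0-1\ \text{ if }m\cdot\lambda\le r,\qquad m\cdot w\ge w_0+1\ \text{ if }m\cdot\lambda>r.
\]
\end{lemma}

\begin{proof}
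Impose these inequalities for $|m|\le M$, together with $w_0,\dots,w_B\ge0$. A large multiple of $(w,w_0)=(\lambda,r+\delta)$, with $\delta>0$ small, satisfies them. They therefore define a nonempty polyhedron in the positive orthant, which has a vertex. By Cramer's rule each coordinate of the vertex is a ratio of integer determinants of order $B+1$ whose rows have $\ell^1$ norm at most $M+2$. This gives the bound. If $|m|>M$, then $m\ge m'$ coordinatewise for some $m'$ with $|m'|=M$. Since $m'\cdot\lambda>r$, the inequality for $m$ follows from that for $m'$.
\end{proof}

Fix $\lambda\in(0,\infty)^B$ and put
\[
W_{\bT}(r)=\sum_{m\cdot\lambda\le r}(m\cdot\lambda)\,c_m(\bT).
\]

\begin{lemma}\label{lem:W}
There is a constant $C$, depending only on $\lambda$, such that for all $r>0$:
\begin{itemize}
\item[(a)] $|W_{\bT}(r)|\le Cr$ whenever $\|\bT\|\le1$;
\item[(b)] $|W_{\bT}(r)-\nu r|\le C\big(\vartheta^{-1}+\log(2+r)\big)$ whenever $\bT$ is unitary, with $\nu$ and $\vartheta$ those of $\bT$.
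\end{itemize}
\end{lemma}

\begin{proof}
We may assume $r\ge\lambda_{\min}$, since otherwise $W_{\bT}(r)=0$. Let $\bT$ be unitary. With the notation of Lemma~\ref{lem:sep} put
\[
\eps=\lambda_{\min}(M+2)^{-2B-1},\qquad\lambda'=\lambda+\eps w,\qquad r'=r+\eps w_0.
\]
Then $\lambda\le\lambda'\le2\lambda$ and $0\le r'-r\le\lambda_{\min}$. Moreover $m\cdot\lambda'\le r'-\eps$ if $m\cdot\lambda\le r$, and $m\cdot\lambda'\ge r'+\eps$ otherwise.

Fix a smooth $\chi\ge0$ of integral one supported in $[-1,1]$. Let $\phi$ be the convolution of $\eps^{-1}\chi(\cdot/\eps)$ with the indicator of $[\lambda_{\min}/2,r']$. Apply \eqref{eq:trace} to the matrix $\bT$ and lengths $\lambda'$, with zeros $\cZ'$:
\begin{equation}\label{eq:smooth}
\sum_{m\cdot\lambda\le r}(m\cdot\lambda')\,c_m(\bT)=\sum_{k\in\cZ'}\hat\chi(\eps k)\int_{\lambda_{\min}/2}^{r'}e^{-ikx}\,dx.
\end{equation}
The left side has at most $M^B$ terms. By \eqref{eq:cm} it differs from $W_{\bT}(r)$ by at most $\eps M^B\,2B(M+2)^{B+1}\le2B\lambda_{\min}$.

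On the right we use \eqref{eq:count}. The terms with $k=0$ give $\nu r+O(1)$. There are $O(1)$ terms with $0<|k|<1$, each of size $O(\min(r,\vartheta^{-1}))$. The rest contribute at most
\[
C\sum_{k\in\cZ',\,|k|\ge1}\frac1{|k|(1+\eps|k|)}\le C\log(2+1/\eps)\le C\log(2+r).
\]
This proves (b), and also (a) for unitary $\bT$.

A contraction can be written as $\bU_1\operatorname{diag}(s_j)\bU_2$ with $\bU_1,\bU_2$ unitary and $|s_j|\le1$. Since $W_{\bT}(r)$ is a polynomial in the $s_j$, its modulus is largest at a point where all $|s_j|=1$. This proves (a) in general.
\end{proof}

For $s>0$ and $\|\bT\|\le1$, partial summation gives
\begin{equation}\label{eq:abel}
\Big|\sum_{m\cdot\lambda>R}c_m(\bT)e^{-s\,m\cdot\lambda}\Big|\le\frac{|W_{\bT}(R)|}{R}e^{-sR}+\int_R^\infty|W_{\bT}(r)|\,\frac{(1+sr)e^{-sr}}{r^2}\,dr.
\end{equation}
By Lemma~\ref{lem:W}(a), therefore,
\begin{equation}\label{eq:tail}
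\Big|\sum_{m\cdot\lambda>R}c_m(\bT)e^{-s\,m\cdot\lambda}\Big|\le C\,\Theta(sR),\qquad\Theta(x)=2e^{-x}+\int_x^\infty\frac{e^{-y}}y\,dy.
\end{equation}
Note that $\int_0^\infty\Theta=3$.

\subsection{Convergence of the series and of its derivatives}

\begin{theorem}\label{th:conv}
The function $\mathcal E(L)=\frac1{2\pi}\int_0^\infty\log P(e^{-sL})\,ds$ is holomorphic in $\{\re L_b>0\}$, and $E_c=\re\mathcal E$ for real lengths. For every $\lambda\in(0,\infty)^B$ there is a constant $C$, independent of $\bS$, such that
\begin{equation}\label{eq:conv}
\Big|\mathcal E(L)+\frac1{2\pi}\sum_{p:\,m(p)\cdot\lambda\le R}\frac{A_p}{n_p\,m(p)\cdot L}\Big|\le\frac C{\theta R}
\end{equation}
whenever $\theta>0$ and $\re L_b\ge\theta\lambda_b$ for all $b$. In particular $E_c(R)\to E_c$ for all bond lengths. The series ordered by metric length may be differentiated term by term any number of times, each time with error $O(R^{-1})$.
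\end{theorem}

\begin{remark}
The choice $\lambda=(1,\dots,1)$ is the ordering of \cite{BHW}, and $\lambda=L$ is the ordering of \cite{FKW}. Integral representations such as $\mathcal E$ are known \cite{BHW,HK}. The new assertion is \eqref{eq:conv} for arbitrary $\lambda$.
\end{remark}

\begin{proof}
Put $z_b=e^{-s(L_b-\theta\lambda_b)}$, so that $\bT=\bS\bZ$ is a contraction. By \eqref{eq:cm},
\[
\log P(e^{-sL})+\sum_{m\cdot\lambda\le R}c_m(\bS)e^{-s\,m\cdot L}=-\sum_{m\cdot\lambda>R}c_m(\bT)e^{-\theta s\,m\cdot\lambda}.
\]
The right side is at most $C\Theta(\theta sR)$ by \eqref{eq:tail}. Integration over $s$ gives \eqref{eq:conv}. Thus $\mathcal E$ is a locally uniform limit of holomorphic functions. Taking $\lambda=(1,\dots,1)$ and comparing with \eqref{eq:BHW} gives $E_c=\re\mathcal E$. To treat derivatives at a real point $L^0$, take $\lambda=L^0$ and apply Cauchy's estimates to \eqref{eq:conv} on a polydisc about $L^0$.
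\end{proof}

\subsection{The rate of convergence}

From now on $\lambda=L$, and $D(R)$ is defined by \eqref{eq:D}. Let $\Phi$ be the odd function given by
\[
\Phi(r)=\cL-\nu r+\re W_{\bS}(r),\qquad r>0.
\]

\begin{theorem}\label{th:rate}
For every unitary $\bS$ and all bond lengths,
\begin{equation}\label{eq:Phi}
D(R)=\Phi(R)+O(R^{-1}),\qquad\Phi(r)=\sum_{0\ne k\in\cZ}\frac{\sin kr}{k},
\end{equation}
where the series converges in $L^2[x,x+1]$ uniformly in $x$. As $R\to\infty$ we have $D(R)=O(\log R)$. Moreover, if $q_\kappa$ is the number of $k\in\cZ$ with $|k|=\kappa$, then
\begin{equation}\label{eq:ms}
\lim_{X\to\infty}\frac1X\int_0^XD(R)^2\,dR=\frac12\sum_{\kappa>0}\frac{q_\kappa^2}{\kappa^2}\in(0,\infty).
\end{equation}
\end{theorem}

\begin{remark}
For the star with Neumann ends, the theorem confirms the rate $R^{-1}$ observed in \cite{FKW} and gives the coefficient $-1/2\pi$. With one Dirichlet end the error is $O(R^{-2}\log R)$, and its root mean square has exact order $R^{-2}$. So $R^{-3/2}$ is not the asymptotic rate. The random-sign argument fails at large $R$ because the spectrum is discrete, which correlates the contributions of different ranges of length.
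\end{remark}

\begin{proof}
Choose an integrable $\psi\ge\mathbf 1_{[0,1]}$ whose Fourier transform has compact support. Expanding the square and using \eqref{eq:count}, we get
\[
\int\Big|\sum_{k\in\cZ}a_ke^{ikr}\Big|^2\psi(r-x)\,dr\le C\sum_{k\in\cZ}|a_k|^2
\]
for finite sums, uniformly in $x$. This proves the stated convergence of the series. By the real part of \eqref{eq:trace}, the series and $\Phi$ have the same distributional derivative. Both are odd, so they agree almost everywhere.

By Theorem~\ref{th:conv} and partial summation,
\[
-2\pi\big(E_c-E_c(R)\big)=\int_{(R,\infty)}\frac{\nu\,dr+d\Phi(r)}{r^2}=\frac\nu R-\frac{\Phi(R)}{R^2}+2\int_R^\infty\frac{\Phi(r)}{r^3}\,dr.
\]
The function $\Phi$ has the bounded primitive $-\sum_{k\ne0}k^{-2}\cos kr$, so the last integral is $O(R^{-3})$. This proves \eqref{eq:Phi}. Lemma~\ref{lem:W}(b) gives $\Phi(R)=O(\log R)$. Finally, Parseval's identity for the mean square holds for the partial sums of the series. It passes to the limit because the convergence is uniform in $x$, and \eqref{eq:ms} follows.
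\end{proof}

\section{Large values of the error}\label{sec:lower}

\begin{theorem}\label{th:lower}
If $P$ is split, then $D$ is bounded for all bond lengths. If $P$ is not split, then for Lebesgue almost every $L\in(0,\infty)^B$
\[
\limsup_{R\to\infty}\frac{|D(R)|}{\log\log R}>0.
\]
In particular, the second alternative holds for every connected Kirchhoff graph other than the interval, the circle and the figure eight.
\end{theorem}

\begin{remark}
``Almost every'' cannot be replaced by ``every'', since by \eqref{eq:split} $D$ is bounded for commensurate lengths.
\end{remark}

The first assertion follows from \eqref{eq:split} and \eqref{eq:Phi}, and the last from Section~\ref{sec:kir}. For the second, we must make many terms of the series \eqref{eq:Phi} positive at once. This requires a positive proportion of the frequencies to be quantitatively independent. Kurasov and Sarnak showed that the frequencies span an infinite-dimensional space over $\mathbb Q$ (see \cite{KuSa,Ku}), and their full independence for generic lengths is conjectured in \cite[Conjecture 7.1]{Alon}. We obtain what we need by continuing the frequencies to complex values of one bond length, where they are separated by their exponentially small corrections.

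\subsection{The secular equation far from the real axis}

Suppose that $P$ is not split. By \eqref{eq:LY}, a factor $1-cz^m$ of $P$ must have $|c|=1$. Hence $B\ge2$, and $P$ has an irreducible factor $Q$, with $Q(0)=1$, that is not of the form $1-cz^m$. It also satisfies \eqref{eq:LY}. We may assume that $Q$ depends on $z_B$, necessarily with degree one or two. Fix rationally independent lengths $L'=(L_1,\dots,L_{B-1})$, write $\tau$ for $L_B$, and set
\[
f(k,\tau)=Q(e^{ikL'},e^{ik\tau}).
\]

Consider the equation $Q(e^{ikL'},\zeta)=0$ for $\zeta$. Its leading coefficient, its constant coefficient and, in degree two, its discriminant are nonzero exponential polynomials in $k$. This follows from irreducibility and rational independence. For large $\im k$ each of them is dominated by a single term. Expanding the formula for the roots, we obtain a simple root $\zeta(k)$ as an absolutely convergent series of exponentials $e^{i\mu k}$. Its exponents $\mu$ lie in $\frac12\mathbb Z^{B-1}\cdot L'$ and form a finite set or increase to infinity. Factoring out the first term, we write
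\[
\zeta(k)=\exp i\big(\gamma-ak-h(k)\big),
\]
where $\gamma\in\mathbb C$ and $h$ is such a series with positive exponents. By \eqref{eq:LY} we have $|\zeta(k)|\ge1$, so $a\ge0$.

We claim that $h\not\equiv0$. Suppose otherwise, and write $2a=n\cdot L'$ with $n\in\mathbb Z^{B-1}$. By rational independence the Laurent polynomial $Q(y_1^2,\dots,y_{B-1}^2,e^{i\gamma}y^{-n})$ vanishes identically. So $Q$ shares a hypersurface of zeros with the binomial $z_1^{n_1}\cdots z_{B-1}^{n_{B-1}}z_B^2-e^{2i\gamma}$, and therefore divides it. The irreducible factors of a binomial are binomials, up to monomial factors. This contradicts the choice of $Q$.

Now fix $\tau_0>0$ rationally independent of $L'$. There are $\mu>0$ and $Y_0>0$ such that, for $\im k\ge Y_0$, the root $\zeta(k)$ is defined and simple, and
\begin{equation}\label{eq:h}
C^{-1}e^{-\mu\im k}\le|h(k)|\le Ce^{-\mu\im k},\qquad|h(k)|,\,|h'(k)|\le\tau_0/4.
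\end{equation}
Constants in this section may depend on $\bS$, $L'$ and $\tau_0$. The contraction principle on the half-plane $\im k\ge Y_0$ gives the following fact.
\begin{itemize}
\item[$(*)$] If $\re s\ge\tau_0/2$ and $\im(\omega/s)\ge Y_0+1$, then $sk=\omega-h(k)$ has exactly one solution with $\im k\ge Y_0$. It lies within $1/2$ of $\omega/s$ and is holomorphic in $(s,\omega)$.
\end{itemize}

\subsection{Continuation of the frequencies}

For $x\ge1$ and $0<\eta<1/2$ let $\Omega_x$ be the union of a disc and a sector,
\[
\Omega_x=\{|\tau-\tau_0|<\eta/x\}\cup\{|\re\tau-\tau_0|<\eta|\im\tau|,\ -\tau_0<\im\tau<0\}.
\]

\begin{lemma}\label{lem:branch}
There are $\eta$, $C$ and a set $X\subset[1,\infty)$, meeting every sufficiently long interval of positive numbers, with the following property. For $x\in X$ there is a holomorphic function $k_x$ on $\Omega_x$ with $f(k_x(\tau),\tau)=0$ and $|k_x|\le Cx$, and $|k_x-x|\le C$ on the disc. For $\tau=\tau_0-iy$ with $\tau_0/4\le y\le\tau_0/2$, we have $\im k_x(\tau)\ge Y_0$ and
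\begin{equation}\label{eq:up}
(\tau+a)\,k_x(\tau)=\omega_x-h(k_x(\tau)),
\end{equation}
where $\omega_x$ is a constant with $|\omega_x-(\tau_0+a)x|\le C$.
\end{lemma}

\begin{proof}
\emph{A model equation.} Let $g(\kappa,u)=Q(e^{i\kappa L'},e^{i(\kappa\tau_0+u)})$. For $\im u\le-Y_1$, with $Y_1\ge1$ large, $(*)$ gives a solution $\kappa(u)$ of $(\tau_0+a)\kappa=\gamma-u-h(\kappa)$. It satisfies $e^{i(\kappa\tau_0+u)}=\zeta(\kappa)$, so $g(\kappa(u),u)=0$. Also $\partial_\kappa g\ne0$ there, because $\zeta$ is a simple root and $\tau_0+a+h'\ne0$. Hence $\partial_\kappa g$ has only countably many zeros on the irreducible component of the analytic curve $g=0$ that contains this graph. Choose a real $u_0$ different from $\re u$ at each of these zeros.

We claim that $\kappa(u)$ continues, as a simple zero of $g(\cdot,u)$, along the line $\re u=u_0$ up to and including $u_0$. By the implicit function theorem, it suffices to show that it stays bounded on bounded segments. By \eqref{eq:LY} we have $0\le\im\kappa\le-\im u/\tau_0$. So the points $(e^{i\kappa L'},e^{i(\kappa\tau_0+u)})$ stay in a compact set. For each $z$ in this set, the entire function
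\[
\xi\mapsto Q(z_1e^{i\xi L_1},\dots,z_{B-1}e^{i\xi L_{B-1}},z_Be^{i\xi\tau_0})
\]
tends to $1$ as $\xi\to i\infty$. It therefore has no zero on some circle $|\xi|=\rho<1$, and the same circle serves for all nearby $z$. By compactness there is $\delta>0$ such that $\kappa$ moves by less than $1$ when $u$ moves by less than $\delta$. This proves the claim.

\emph{Choice of constants.} Choose $Y\ge Y_1$ so large that
\begin{equation}\label{eq:Y}
\im\frac{\omega}{\tau+a}\ge Y_0+1\quad\text{if}\quad\im\omega=\im\gamma,\quad\re\omega\ge\frac{\tau_0x}2,\quad\tau\in\Omega_x,\quad\im\tau\le-\frac Yx.
\end{equation}
This is possible independently of $x$ and $\eta$, since $\tau_0/2\le|\tau+a|\le2\tau_0+a$ in the sector. For some $\eta_1\in(0,1/2)$, the function $\kappa(u)$ is a holomorphic simple zero on the rectangle
\[
\mathcal R=\{|\re u-u_0|\le\eta_1,\ -Y-1\le\im u\le\eta_1\}.
\]
Put $\eta=\eta_1/(Y+1)$. Let $X$ consist of those $x\ge1/\eps$ for which $xL_b$ is within $\eps$ of $4\pi\mathbb Z$ for all $b<B$, and $x\tau_0$ is within $\eps$ of $u_0+2\pi\mathbb Z$. By Kronecker's theorem, in the form that a dense linear flow on a torus visits each open set with bounded gaps, $X$ meets every sufficiently long positive interval.

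\emph{Passing to the true equation.} Substitute $k=x+\kappa$ and $\tau=\tau_0+(u-u_0)/x$. As $\eps\to0$ we have, locally uniformly in $(\kappa,u)$ and uniformly in $x\in X$,
\[
f(k,\tau)\to g(\kappa,u),\qquad e^{ik\tau}-\zeta(k)\to e^{i(\kappa\tau_0+u)}-\zeta(\kappa),
\]
the latter for $\im\kappa\ge Y_0$. Fix $\eps$ small. By Rouch\'e's theorem, for $u\in\mathcal R$ the function $f(\cdot,\tau)$ has exactly one zero $k_x(\tau)$ in a small disc of fixed radius about $x+\kappa(u)$. This zero is holomorphic in $\tau$.

For $-Y-1\le\im u\le-Y$, Rouch\'e's theorem applied to the second limit shows that $e^{ik_x\tau}=\zeta(k_x)$. Thus $(\tau+a)k_x+h(k_x)$ is there a constant $\omega_x\in\gamma+2\pi\mathbb Z$, and $\omega_x=(\tau_0+a)x+O(1)$. The image of $\mathcal R$ covers the part of $\Omega_x$ with $\im\tau\ge-(Y+1)/x$. On the part with $\im\tau\le-Y/x$ we define $k_x$ by \eqref{eq:up}, using \eqref{eq:Y} and $(*)$. The two definitions agree on the overlap by the uniqueness in $(*)$. The stated bounds follow from the construction.
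\end{proof}

\subsection{Quantitative independence}

Choose $x_1<x_2<\cdots$ in $X$ such that $x_1$ and all the gaps $x_{j+1}-x_j$ lie between two large constants. Let $I_N$ be the real interval $|\tau-\tau_0|\le\eta/(16x_N)$. For $\tau\in I_N$ and $j\le N$, the numbers $\xi_j=k_{x_j}(\tau)$ belong to $\cZ$. They are positive and distinct, and $C^{-1}j\le\xi_j\le Cj$.

\begin{lemma}\label{lem:indep}
There is a constant $A\ge1$ such that, for all $\tau\in I_N$ outside a set of measure $o(|I_N|)$,
\begin{equation}\label{eq:indep}
\Big|\sum_{j\le N}n_j\xi_j\Big|\ge e^{-N^A}\qquad\text{for all }0\ne n\in\{0,\pm1,\pm2\}^N.
\end{equation}
\end{lemma}

\begin{proof}
The function $G=\sum_{j\le N}n_jk_{x_j}$ is holomorphic in $\Omega_{x_N}$, where $|G|\le C_0N^2$. Let $\tau_1=\tau_0-i\tau_0/4$ and $\tau_2=\tau_0-i\tau_0/2$. By \eqref{eq:up}, $\im k_x(\tau_l)=\beta_lx+O(1)$ for $l=1,2$, where
\[
\beta_l=\im\frac{\tau_0+a}{\tau_l+a},\qquad0<\beta_1<\beta_2.
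\]
Again by \eqref{eq:up},
\[
(\tau_1+a)G(\tau_1)-(\tau_2+a)G(\tau_2)=\sum_{j\le N}n_j\big[h(k_{x_j}(\tau_2))-h(k_{x_j}(\tau_1))\big].
\]
Since $x_1$ is large, \eqref{eq:h} shows that the $j$th bracket has modulus comparable to $e^{-\mu\beta_1x_j}$, with constants independent of the gaps. Since the gaps are large, the first nonzero term is at least twice the sum of the moduli of the others. Hence $|G(\tau_l)|\ge e^{-CN}$ for $l=1$ or $l=2$.

Let $H=G/(C_0N^2)$. The discs with centre $\tau_0-iy$ and radius $\eta y/2$, for $0<y\le\tau_0/2$, lie in $\Omega_{x_N}$. Starting from $\tau_l$, decrease $y$ repeatedly by the factor $1-\eta/100$. At each step apply the three circles theorem with radii $\eta y/32$, $\eta y/4$ and $\eta y/2$. The middle disc contains the previous smallest disc, so $-\log\max|H|$ over the smallest disc grows by at most a constant factor. After $O(\log N)$ steps the smallest disc lies in $|\tau-\tau_0|\le\eta/(16x_N)$. Therefore
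\[
\max_{|\tau-\tau_0|\le\eta/(16x_N)}|H|\ge e^{-N^{A_1}}
\]
for large $N$, with $A_1$ independent of $n$ and $N$.

We now use Cartan's estimate \cite[Lecture 11]{Lev}. It says that if $|H|\le1$ in the unit disc and $\max_{|z|\le1/16}|H|\ge e^{-M}$ with $M\ge1$, then the set of real $z\in[-\frac1{16},\frac1{16}]$ with $|H(z)|<e^{-M'}$ has measure at most $Ce^{-cM'/M}$, where $c,C>0$ are absolute. Apply it in the disc $|\tau-\tau_0|<\eta/x_N$ with $M=N^{A_1}$ and $M'=N^{A_1+2}$. Summing over the at most $5^N$ choices of $n$ gives an exceptional set of relative measure $O(5^Ne^{-cN^2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

Suppose that $\tau\in I_N$ satisfies \eqref{eq:indep}, and put $\Delta=e^{-N^A}$. We test $\Phi$ against a Riesz product. As in Drury's work on Sidon sets \cite{Dru}, a small parameter $\delta\in(0,1)$ will suppress the frequencies that we do not control. Let $F\ge0$ be the Fej\'er kernel with $\hat F(\xi)=(1-2|\xi|/\Delta)_+$, and let
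\[
\Pi(r)=F(r)\prod_{j\le N}(1+\delta\sin\xi_jr).
\]
Then
\[
\hat\Pi(\xi)=\sum_{n\in\{0,\pm1\}^N}\ \prod_{j:\,n_j\ne0}\frac{\delta n_j}{2i}\ \hat F\Big(\xi-\sum_jn_j\xi_j\Big).
\]
By \eqref{eq:indep}, at most one term is nonzero at any $\xi$. In particular $\hat\Pi(0)=1$, so $\Pi$ is a probability density.

For $\xi>0$ consider $\int\Pi(r)\sin\xi r\,dr=-\im\hat\Pi(\xi)$. A term with at most one nonzero $n_j$ makes a nonnegative contribution, which is $\delta/2$ when $\xi=\xi_j$. Any other term contributes at most $\delta^2/4$ in modulus. All terms vanish for $\xi>CN^2$. Since $\Pi(r)=O(r^{-2})$, Theorem~\ref{th:rate} allows us to integrate \eqref{eq:Phi} term by term. Using \eqref{eq:count}, we obtain
\begin{equation}\label{eq:riesz}
\int\Phi\,\Pi\,dr\ge\frac\delta2\sum_{j\le N}\frac1{\xi_j}-\frac{\delta^2}4\sum_{k\in\cZ,\ 0<|k|\le CN^2}\frac1{|k|}\ge c_1\log N
\end{equation}
for large $N$, once $\delta$ is fixed small enough. Here $c_1>0$.

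Let $\psi(r)=\log\log(e^e+|r|^{1/2})$. We have $\int|r|^{1/2}\Pi\,dr\le C2^N\Delta^{-1/2}$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int\psi\,\Pi\,dr\le C_1\log N.
\end{equation}

Keep $L'$ fixed and write $\Phi_\tau$ to show the dependence on $\tau$. Suppose that $\Phi_\tau(r)=o(\log\log r)$ for all $\tau$ in a set of positive measure. On this set each of the measurable functions
\[
M_l(\tau)=\sup_r\big(|\Phi_\tau(r)|-\psi(r)/l\big),\qquad l=1,2,\dots,
\]
is finite. Removing subsets of sufficiently small total measure, we obtain a set $E$ of positive measure on which each $M_l$ is bounded. Take for $\tau_0$ a density point of $E$ that is rationally independent of $L'$. By Lemma~\ref{lem:indep}, for every large $N$ some $\tau\in E\cap I_N$ satisfies \eqref{eq:indep}. Then \eqref{eq:riesz} and \eqref{eq:jensen} give
\[
c_1\log N\le\sup_EM_l+\frac{C_1}l\log N.
\]
This is false for $l>C_1/c_1$ and large $N$. Almost every $L'$ is rationally independent, so Fubini's theorem and \eqref{eq:Phi} complete the proof.\qed

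\section{General self-adjoint vertex conditions}\label{sec:robin}

Now let the Laplacian have arbitrary self-adjoint vertex conditions $\mathbb A\mathbf f+\mathbb B\mathbf f'=0$. Label each bond end by the directed bond leaving it, let $\bJ$ reverse directed bonds, and put
\[
\vS(k)=-(\mathbb A+ik\mathbb B)^{-1}(\mathbb A-ik\mathbb B),\qquad\bS(k)=\vS(k)\bJ,\qquad\bU(k)=\bS(k)e^{ik\bL}.
\]
We use two known facts \cite{KoSch,BE}. For $k>0$, the eigenfunctions with eigenvalue $k^2$ are the functions $\psi_b(x)=v_{b^+}e^{ikx}+v_{b^-}e^{ik(L_b-x)}$ with $\bU(k)v=v$. Also, $\vS(k)$ is diagonal in an orthonormal basis independent of $k$, with entries $\pm1$ and $(k+i\alpha_j)/(k-i\alpha_j)$ for certain real $\alpha_j\ne0$.

The vertices now have a divergent self-energy, which does not depend on the bond lengths:
\[
E_v(t)=-\frac1{2\pi}\sum_j\int_0^\infty\frac{\alpha_jk\,e^{-tk}}{k^2+\alpha_j^2}\,dk.
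\]
We define $E_c$ by subtracting $E_v(t)$ as well inside the limit \eqref{eq:def}. As before, the sum runs over $k_n>0$, so any negative eigenvalues are omitted. The contribution of a periodic path is
\[
E_p=-\frac1{2\pi n_p}\im\int_\Gamma A_p(k)e^{ik\ell_p}\,dk,
\]
where $\Gamma$ runs from $0$ to some $K>0$ and then vertically to $K+i\infty$. The integral does not depend on $K$. For constant $A_p$ it gives the term in \eqref{eq:ER}.

\begin{theorem}\label{th:robin}
For all self-adjoint vertex conditions and all bond lengths, $E_c$ exists and
\[
E_c=\sum_{\ell_p\le R}E_p+O(R^{-\eps})
\]
for some $\eps>0$. If no $\alpha_j$ is positive, one can take $\eps=1$.
\end{theorem}

\begin{proof}
\emph{The counting function.} Let $\theta_j(k)$ be analytic eigenphases of $\bU(k)$. Suppose that one of them crosses $2\pi\mathbb Z$ at $k>0$, with unit eigenvector $v$. The diagonal form of $\vS$ gives $\vS^\dagger\vS'=-(\vS-\vS^\dagger)/2k$. Since $\vS\bJ e^{ik\bL}v=v$, we find
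\[
\theta_j'=\langle v,-i\bU^\dagger\bU'v\rangle=\sum_b\Big[L_b\big(|v_{b^+}|^2+|v_{b^-}|^2\big)+\frac{2\sin kL_b}k\re\big(\overline{v_{b^-}}v_{b^+}\big)\Big]=\|\psi\|^2>0.
\]
So all crossings are upward, and the number of frequencies in $(0,k]$ is $\sum_j\lfloor\theta_j(k)/2\pi\rfloor$ plus a constant. Away from the frequencies it therefore equals
\[
\mathrm{const}+\frac{\cL k}\pi+\frac1{2\pi}\arg\det\vS(k)-\frac1\pi\im\Lambda(k),\qquad\Lambda(k)=\tr\log(\bI-\bU(k)).
\]
Integration by parts gives
\begin{equation}\label{eq:Et}
\frac12\sum_nk_ne^{-tk_n}-\frac\cL{2\pi t^2}-E_v(t)=\frac1{2\pi}\int_0^\infty(1-tk)e^{-tk}\im\Lambda(k)\,dk.
\end{equation}

\emph{Removing the regularization.} For $k=x+iy$ we have
\[
\Big|\frac{k+i\alpha}{k-i\alpha}\Big|^2=1+\frac{4\alpha y}{x^2+(y-\alpha)^2}.
\]
Choose $K$ with $K^2L_{\min}\ge4\alpha_j$ for all $j$. If no $\alpha_j$ is positive, take $K=0$; this does not change $E_p$. In the quadrant $x\ge K$, $y\ge0$ we then have
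\[
\|\bS(k)\|\le e^{yL_{\min}/2},\qquad\|\bU(k)\|\le e^{-yL_{\min}/2}.
\]
Replace $\bU$ by $\rho\bU$ with $\rho<1$ in the integral in \eqref{eq:Et}, and deform the contour to $\Gamma$. Then let $\rho\to1$, and afterwards $t\to0$. Dominated convergence applies. On the real axis the imaginary part of the logarithmic term is at most $\pi B$ in modulus, and on the vertical line the term is bounded by $-2B\log(1-e^{-yL_{\min}/2})$. Hence
\[
E_c=\frac1{2\pi}\im\int_\Gamma\Lambda\,dk,\qquad E_c-\sum_{\ell_p\le R}E_p=\frac1{2\pi}\im\int_\Gamma\Lambda_R\,dk,
\]
where $\Lambda_R(k)=\Lambda(k)+\sum_{m\cdot L\le R}c_m(\bU(k))$.

\emph{The tail.} On the vertical part, $\bU(K+iy)=\bT e^{-y\bL/2}$ with $\|\bT\|\le1$. By \eqref{eq:tail}, $|\Lambda_R|\le C\Theta(yR/2)$, and this part contributes $O(R^{-1})$.

On the real part, let $d(k)$ be the distance of the eigenphases of $\bU(k)$ from $2\pi\mathbb Z$. Where $d(k)>0$, the two parts of Lemma~\ref{lem:W} give, for $r\ge1$ and $0<\eps<1$,
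\[
|W_{\bU(k)}(r)|\le C\big(\min(r,d(k)^{-1})+\log(2+r)\big)\le C_\eps\,r^{1-\eps}d(k)^{-\eps}.
\]
Insert this in \eqref{eq:abel}, use $(1+sr)e^{-sr}\le1$, and let $s\to0$. The result is $|\Lambda_R(k)|\le C_\eps(Rd(k))^{-\eps}$. Finally, $d(k)\ge2^{-2B}|\det(\bI-\bU(k))|$, and the determinant is analytic on $[0,K]$ and not identically zero. So $d^{-\eps}$ is integrable on $[0,K]$ for small $\eps$, and the real part contributes $O(R^{-\eps})$.
\end{proof}

\section{Conclusions}

The periodic orbit expansion of the vacuum energy converges in order of metric length on every finite quantum graph, with no arithmetic condition on the bond lengths and no restriction on the self-adjoint vertex conditions. For a $k$-independent scattering matrix, the error consists of an explicit term from the zeros at $k=0$ and a remainder $D(R)/2\pi R^2$. The exponent $2$ is optimal for every such graph. The function $D$ is bounded for almost all lengths exactly when the secular polynomial is split.

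We have not determined the maximal order of $D$. For non-split $P$ and almost all lengths, our results place it between $\log\log R$ and $\log R$. A model of \eqref{eq:Phi} with independent random phases suggests that the lower bound is the true order. Proving this would require cancellation in sums $\sum e^{ik_nR}$ with only a power of $\log R$ terms. We also make no claim that the exponent in Theorem~\ref{th:robin} is optimal when some $\alpha_j$ is positive.

\end{document}
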